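\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short construction of the inverse of the divergence operator
on perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diening, Feireisl and Lu showed that, on a domain in $\R^3$ with holes of size
$\e^\alpha$ at mutual distance $\e$, the divergence has a right inverse from
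$L^q_0$ to $W^{1,q}_0$ of norm $O(1+\e^{((3-q)\alpha-3)/q})$. We prove this for
all $1<q<\infty$ and $\alpha\ge1$ with one cut-off and one correction per hole,
and an inequality obtained by integrating along rays. We also make explicit the
condition on the shapes of the holes that the statement requires.
\end{abstract}

\section{Introduction}

A viscous fluid moving among many small obstacles obeys, in the limit, effective
equations whose form depends on how the size $\e^\alpha$ of the obstacles
compares with their spacing $\e$. For stationary incompressible flows these
limits were found by Tartar \cite{Tar} and Allaire \cite{All}. Compressible
flows were treated by Masmoudi \cite{Mas} for $\alpha=1$ and by Feireisl and Lu
\cite{FL} for very small holes. In each case the pressure must be estimated on a
domain $\Omega_\e$ that varies with $\e$. This amounts to solving
\[
\Div\vv=f\ \text{ in }\Omega_\e,\qquad \vv=0\ \text{ on }\partial\Omega_\e,
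\]
with a bound whose dependence on $\e$ is known.

Diening, Feireisl and Lu \cite[Theorem 2.3]{DFL} obtained such a bound in $L^q$
for every $1<q<\infty$, without assuming periodicity. Their construction, like
the later ones, starts from a solution $\vu$ on the domain without holes and
modifies it so that it vanishes on the holes. The modification has been carried
out in three ways.

\begin{itemize}
\item In \cite{DFL}, the field $\vu$ is split near each hole into its average
over an annulus of size $\e$ and the oscillation about that average. The
oscillation is cut off at the scale $\e$, and the average at the scale
$\e^\alpha$. Two families of local inverses then restore the divergence. One of
them acts on a ball of size $\e$ with a hole removed, and for $\alpha>1$ these
domains are not uniformly Lipschitz. Lu and Schwarzacher \cite{LS} and Bella and
Oschmann \cite{BO} follow the same scheme.

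\item Lu \cite{Lu} derives the bound for periodic holes and $3/2<q<3$ from
uniform estimates for the Stokes system in a domain with a shrinking hole.

\item A correction at the scale of the obstacle alone is used for a single
obstacle by Bravin \cite[Appendix A]{Bra} and by Feireisl, Roy and Zarnescu
\cite[Section 5]{FRZ}. Pan and Wang \cite[Lemma 3.1]{PW} use one for periodic
holes in the $L^2$ setting, and theirs is the closest argument to ours. They
estimate the correction by splitting off cell averages and applying the
Sobolev--Poincar\'e inequality, which relies on the exponent being below the
dimension.
\end{itemize}

We show that a correction of the third kind gives the whole theorem of
\cite{DFL}, and that it can be estimated without averages or embedding theorems.
It suffices to compare the value of $\vu$ at a point near a hole with its value
farther out on the same ray, at distance of order $\e$. Under this dilation the
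$L^q$ norm acquires exactly the factor that appears in the theorem.

The two devices involved are classical. Cutting off a field and restoring its
divergence with Bogovskii's operator is standard, see \cite[Chapter III]{Gal}.
Combining dilations with Minkowski's inequality is the textbook proof of Hardy's
inequality, and related bounds on small sets are familiar in homogenization, see
\cite[Lemma 4.9]{MK}. Our contribution is the observation that these two devices
are enough for all $q$ and $\alpha$.

Section \ref{sec:prelim} describes the setting and states the theorem. The
complete proof is in Section \ref{sec:proof}. Section \ref{sec:shapes}, which
the proof does not use, examines the hypothesis on the shapes of the holes.

\section{Preliminaries, setting, main result}\label{sec:prelim}

Throughout, $1<q<\infty$ and $q'=q/(q-1)$. For a bounded open set
$G\subset\R^3$, the space $L^q_0(G)$ consists of the functions in $L^q(G)$ whose
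integral vanishes. Elements of $L^q(G)$ and $W^{1,q}_0(G)$ are always extended
by zero, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$. On $W^{1,q}_0(G)$ this
extension commutes with differentiation. Constants $c,C>0$ never depend on $\e$,
on the index of a hole, or on the functions being estimated.

\subsection{Perforated domain}\label{sec:domain}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and fix $\alpha\ge1$,
$\delta_0>0$ and $0<\delta_1<\delta_2$. As in \cite{DFL}, we consider
\begin{equation}\label{eq:domain}
\Omega_\e=\Omega\setminus\bigcup_{n=1}^{N(\e)}T_{\e,n},\qquad
T_{\e,n}=x_{\e,n}+\e^\alpha T_n,
\end{equation}
where the model holes $T_n$ are nonempty compact sets independent of $\e$,
\begin{equation}\label{eq:balls}
T_{\e,n}\subset B(x_{\e,n},\delta_0\e^\alpha)\subset B(x_{\e,n},\delta_1\e)
\subset B(x_{\e,n},\delta_2\e)\subset\Omega,
\end{equation}
and the balls $B(x_{\e,n},\delta_2\e)$ are pairwise disjoint. We may assume
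$N(\e)\ge1$, so that $\e\le\operatorname{diam}\Omega/\delta_2$.

A bounded domain $G$ is a \emph{$J$-John domain} if there is $y_0\in G$ such
that every $y\in G$ is joined to $y_0$ by a curve $\gamma$ in $G$, parametrized
by arc length with $\gamma(0)=y$, along which
$t\le J\operatorname{dist}(\gamma(t),\partial G)$. Every bounded Lipschitz
domain is a John domain. The shapes of the holes may vary with $n$, subject to
two conditions.

\begin{itemize}
\item[(S1)] There is $\theta\in(0,1)$ such that $T_n\subset B(0,\theta\delta_0)$
for all $n$.
\item[(S2)] There is $J$ such that $F_n:=B(0,\delta_0)\setminus T_n$ is a
$J$-John domain for all $n$.
\end{itemize}

Condition (S1) is a normalization: it is achieved by multiplying $\delta_0$ and
$\delta_1$ by a factor in $(1,\delta_2/\delta_1)$. Given (S1), condition (S2)
holds, for instance, if the $T_n$ are rotations of finitely many closed
Lipschitz bodies with connected complements.

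\begin{remark}\label{rem:hyp}
In \cite{DFL} the holes are simply connected $C^2$ domains, and no uniformity in
$n$ is listed among the hypotheses. Both conditions nevertheless enter the proof
there. The gradient bound for the small cut-off functions requires (S1), and
(S2) is invoked to justify \cite[Lemma 3.1]{DFL}. Without some condition of this
kind the statement is false, see Example \ref{ex:bottle}. We have therefore only
written out what is implicit in \cite{DFL}.
\end{remark}

\subsection{The divergence equation on a fixed domain}

We quote one result. It is due to Bogovskii \cite{Bog} for Lipschitz domains,
see also \cite[Section III.3]{Gal}. For John domains, see \cite{ADM} and
\cite[Theorem 5.2]{DRS}.

\begin{proposition}\label{prop:bog}
Let $G\subset\R^3$ be a bounded $J$-John domain. There are a constant
$K=K(J,q)$ and a linear operator $\B_G:L^q_0(G)\to W^{1,q}_0(G;\R^3)$ such that
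\begin{equation}\label{eq:bog}
\Div\B_G(h)=h,\qquad \|\nabla\B_G(h)\|_q\le K\|h\|_q
\qquad\text{for all }h\in L^q_0(G).
\end{equation}
\end{proposition}

We apply it only to domains that do not depend on $\e$. If an operator $\B_G$
satisfies \eqref{eq:bog}, a change of variables shows that
\begin{equation}\label{eq:scale}
\B_{z+\lambda G}(h)(x):=\lambda\,\B_G\big(h(z+\lambda\,\cdot)\big)
\Big(\frac{x-z}{\lambda}\Big),\qquad z\in\R^3,\ \lambda>0,
\end{equation}
satisfies \eqref{eq:bog} on $z+\lambda G$ with the same constant $K$.

\subsection{Main result}

\begin{theorem}[Diening, Feireisl and Lu]\label{thm:main}
Let $\Omega_\e$ be as in Section \ref{sec:domain}, let $1<q<\infty$, and put
\[
\sigma=\frac{(3-q)\alpha-3}{q}.
\]
There is a linear operator
$\B_\e:L^q_0(\Omega_\e)\to W^{1,q}_0(\Omega_\e;\R^3)$ such that, for all
$f\in L^q_0(\Omega_\e)$,
\begin{equation}\label{eq:main}
\Div\B_\e(f)=f\ \text{ in }\Omega_\e,\qquad
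\|\B_\e(f)\|_{W^{1,q}(\Omega_\e;\R^3)}\le C\,(1+\e^\sigma)\,\|f\|_{L^q(\Omega_\e)},
\end{equation}
with $C$ independent of $\e$.
\end{theorem}

The homogenization result for the compressible Navier--Stokes system in
\cite[Theorem 2.4]{DFL} uses the operator only through \eqref{eq:main}. The
operator constructed below can therefore be substituted there with no other
change.

\section{Construction of the inverse of the divergence operator}\label{sec:proof}

To prove Theorem \ref{thm:main}, fix $\e$ and abbreviate
\[
x_n=x_{\e,n},\qquad r=\delta_0\e^\alpha,\qquad L=\frac{\delta_2\e}{r}>1,\qquad
H=\bigcup_n B(x_n,r).
\]
The sets $F_{\e,n}:=B(x_n,r)\setminus T_{\e,n}=x_n+\e^\alpha F_n$ are disjoint
subsets of $\Omega_\e$. By (S2), Proposition \ref{prop:bog} and
\eqref{eq:scale}, they carry operators $\B_{F_{\e,n}}$ satisfying \eqref{eq:bog}
with one constant $K$.

Let $f\in L^q_0(\Omega_\e)\subset L^q_0(\Omega)$ and set $\vu=\B_\Omega(f)$. By
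\eqref{eq:bog} and Friedrichs' inequality in $\Omega$,
\begin{equation}\label{eq:u}
\Div\vu=f,\qquad \|\vu\|_q+\|\nabla\vu\|_q\le C\|f\|_q .
\end{equation}
Choose $\chi\in C^\infty_c(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on
$B(0,\theta)$, and put
\[
\phi_n(x)=\chi\Big(\frac{x-x_n}{r}\Big),\qquad \phi=\sum_n\phi_n,\qquad
h_n=\Div(\phi_n\vu)=\phi_nf+\nabla\phi_n\cdot\vu .
\]
The function $h_n$ has integral zero, being the divergence of a field with
compact support in $B(x_n,r)$. It vanishes on $T_{\e,n}$, because $f$ and
$\nabla\phi_n$ do. Hence $h_n\in L^q_0(F_{\e,n})$, and we may define
\begin{equation}\label{eq:def}
\B_\e(f):=(1-\phi)\,\vu+\sum_n\B_{F_{\e,n}}(h_n).
\end{equation}

This expression is linear in $f$. Each term lies in
$W^{1,q}_0(\Omega_\e;\R^3)$; for the first one, note that
$\vu\in W^{1,q}_0(\Omega;\R^3)$ and that $1-\phi$ vanishes in a neighbourhood of
the holes. Moreover,
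\[
\Div\B_\e(f)=f-\sum_nh_n+\sum_nh_n=f .
\]
Since the sets $F_{\e,n}$ are disjoint, the sum in \eqref{eq:def} has a gradient
of norm at most $K\|\Div(\phi\vu)\|_q$. Therefore
\begin{equation}\label{eq:reduce}
\begin{aligned}
\|\nabla\B_\e(f)\|_q&\le\|\nabla\vu\|_q+C\|\nabla(\phi\vu)\|_q,\\
\|\nabla(\phi\vu)\|_q&\le\|\nabla\vu\|_q+Cr^{-1}\|\vu\|_{L^q(H)} .
\end{aligned}
\end{equation}
The last term is controlled by the following inequality.

\begin{lemma}\label{lem:ray}
Let $r>0$ and $L\ge1$, let $B(x_n,Lr)$ be finitely many pairwise disjoint balls,
and let $H=\bigcup_nB(x_n,r)$. Then every $\vu\in W^{1,q}(\R^3;\R^3)$ satisfies
\begin{equation}\label{eq:ray}
r^{-1}\|\vu\|_{L^q(H)}\le r^{-1}L^{-3/q}\,\|\vu\|_q
+\Big(\int_1^Ls^{-3/q}\dd s\Big)\|\nabla\vu\|_q .
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $\vu$ is smooth. For $|y|<r$, integration along
the ray gives
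\begin{equation}\label{eq:ftc}
|\vu(x_n+y)|\le|\vu(x_n+Ly)|+r\int_1^L|\nabla\vu(x_n+sy)|\dd s .
\end{equation}
For $1\le s\le L$ the balls $B(x_n,sr)$ are disjoint, so every $w\in L^q(\R^3)$
satisfies
\[
\Big(\sum_n\int_{|y|<r}|w(x_n+sy)|^q\dd y\Big)^{1/q}\le s^{-3/q}\|w\|_q .
\]
Now take the $L^q$ norm of \eqref{eq:ftc} in the variables $(n,y)$ and apply
Minkowski's integral inequality.
\end{proof}

With our values of $r$ and $L$, the first coefficient in \eqref{eq:ray} is
\[
r^{-1}L^{-3/q}=C\e^{-\alpha+3(\alpha-1)/q}=C\e^\sigma .
\]
The second is at most $q/(3-q)$ if $q<3$. If $q\ge3$, then
$s^{-3/q}\le L^{1-3/q}s^{-1}$ on $[1,L]$, and so it is at most
\[
L^{1-3/q}\log L=(\delta_2\,\e\log L)\;r^{-1}L^{-3/q}\le C\e^\sigma,
\]
because $\e\log L\le C\e(1+|\log\e|)\le C$. Thus \eqref{eq:u},
\eqref{eq:reduce} and \eqref{eq:ray} yield
\begin{equation}\label{eq:final}
\|\nabla(\phi\vu)\|_q+\|\nabla\B_\e(f)\|_q\le C(1+\e^\sigma)\|f\|_q .
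\end{equation}
Friedrichs' inequality in $\Omega$ turns this into \eqref{eq:main}, and Theorem
\ref{thm:main} is proved. \qed

\section{Dependence on the shapes of the holes}\label{sec:shapes}

In this section we keep (S1) and the notation of Section \ref{sec:proof}, but
drop (S2). We first show that smoothness and simple connectedness of the
individual holes cannot replace it.

\begin{example}\label{ex:bottle}
Let $S=\{\delta_0/4\le|y|\le\delta_0/2\}$. Drilling a narrow channel through $S$
and rounding off the edges gives a smooth body $T_n\subset S$, diffeomorphic to
a closed ball, with $|S\setminus T_n|\le e^{-n}$. Place the holes so that
$N(\e)\ge1/\e$ for small $\e$, and take $n=N(\e)$. The sets
\[
P=B(x_n,r/4),\qquad Q=B(x_n,r)\setminus\overline{B(x_n,r/2)}
\]
lie in $\Omega_\e$. The function $f=|P|^{-1}1_P-|Q|^{-1}1_Q$ belongs to
$L^q_0(\Omega_\e)$, and $\|f\|_q\le Cr^{-3/q'}$. Choose
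$\zeta\in C_c^\infty(B(x_n,r/2))$ with $\zeta=1$ on $P$ and
$|\nabla\zeta|\le C/r$. If $\vv\in W^{1,q}_0(\Omega_\e;\R^3)$ and $\Div\vv=f$,
then $\vv\cdot\nabla\zeta$ vanishes outside $x_n+\e^\alpha(S\setminus T_n)$.
Hence
\[
1=\int f\zeta\dd x=-\int\vv\cdot\nabla\zeta\dd x
\le Cr^{-1}(r^3e^{-n})^{1/q'}\|\vv\|_q .
\]
It follows that $\|\vv\|_q\ge c\,\e^\alpha e^{1/(q'\e)}\|f\|_q$, which rules out
any bound by a power of $\e$.
\end{example}

A small change in \eqref{eq:def} identifies the exact condition. For a bounded
open set $G$, let $K_q(G)$ be the infimum of the constants $K$ for which a
linear operator satisfying \eqref{eq:bog} exists, with $K_q(G)=\infty$ if there
is none. By \eqref{eq:scale}, this number is invariant under translations and
dilations. Put
\[
K_\e=\max_{n\le N(\e)}K_q(F_n).
\]

\begin{proposition}\label{prop:shapes}
With $C$ independent of $\e$ and of the shapes $T_n$, we have:
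\begin{itemize}
\item[\rm(i)] $K_q(\Omega_\e)\le C(K_\e+1+\e^\sigma)$;
\item[\rm(ii)] $K_\e\le C\big(1+K_q(\Omega_\e)\big)$ if $q\ne3$.
\end{itemize}
In particular, the conclusion of Theorem \ref{thm:main} holds whenever
$K_\e\le C(1+\e^\sigma)$, and for $q\ne3$ it holds only in that case.
\end{proposition}

\begin{proof}
The annuli $A_n=B(x_n,r)\setminus\overline{B(x_n,\theta r)}\subset F_{\e,n}$ are
rescaled copies of one smooth domain. They therefore carry operators $\B_{A_n}$
satisfying \eqref{eq:bog} with a constant depending only on $\theta$ and $q$.

(i) Assume $K_\e<\infty$ and choose the $\B_{F_{\e,n}}$ with constants at most
$K_\e+1$. Set
\[
g_n=\phi_nf-\frac{1_{A_n}}{|A_n|}\int\phi_nf\dd x .
\]
Then $g_n\in L^q_0(F_{\e,n})$, $h_n-g_n\in L^q_0(A_n)$, and
$\|g_n\|_q\le C\|f\|_{L^q(B(x_n,r))}$ by H\"older's inequality. In
\eqref{eq:def}, replace $\B_{F_{\e,n}}(h_n)$ by
$\B_{F_{\e,n}}(g_n)+\B_{A_n}(h_n-g_n)$. The result is again a linear right
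inverse of the divergence, and its gradient has norm at most
\[
C(K_\e+1)\|f\|_q+C\|\nabla(\phi\vu)\|_q .
\]
The bound for $\|\nabla(\phi\vu)\|_q$ in \eqref{eq:final} did not use (S2), so
(i) follows.

(ii) Let $\B_{\Omega_\e}$ satisfy \eqref{eq:bog} on $\Omega_\e$ with constant
$M$. Given $f\in L^q_0(F_{\e,n})$, put $\vv=\B_{\Omega_\e}(f)$. Then
$\phi_n\vv\in W^{1,q}_0(F_{\e,n};\R^3)$, and
\[
g:=f-\Div(\phi_n\vv)=(1-\phi_n)f-\nabla\phi_n\cdot\vv\in L^q_0(A_n).
\]
Thus $\vw=\phi_n\vv+\B_{A_n}(g)$ belongs to $W^{1,q}_0(F_{\e,n};\R^3)$, depends
linearly on $f$, and satisfies $\Div\vw=f$. Furthermore,
\[
r^{-1}\|\vv\|_{L^q(B(x_n,r))}\le C\|\nabla\vv\|_q .
\]
For $q<3$ this is Lemma \ref{lem:ray} with a single ball and $L\to\infty$. For
$q>3$ it is Morrey's inequality on $B(x_n,r)$, since the continuous
representative of $\vv$ vanishes on $T_{\e,n}$. Hence
$\|\nabla\vw\|_q\le C(1+M)\|f\|_q$, which proves (ii).
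\end{proof}

\section{Conclusions and perspectives}

The estimate of \cite{DFL} follows from Bogovskii's theorem on domains
independent of $\e$, the formula \eqref{eq:def}, and the pointwise inequality
\eqref{eq:ftc}. The second cut-off, the local averages with their Poincar\'e
inequalities, and the uniform solvability on balls with a shrinking hole are not
needed.

The dimension enters only through the Jacobian of a dilation. Since Proposition
\ref{prop:bog} holds in $\R^d$ for every $d\ge2$, the same proof gives
\eqref{eq:main} there with $\sigma=((d-q)\alpha-d)/q$. The separation of the
holes, on the other hand, is used in an essential way in Lemma \ref{lem:ray}. We
have not considered holes that form clusters, as they do in the random
perforations of \cite{BO}.

\end{document}
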